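\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\n}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\nir}{\operatorname{nir}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\II}{\mathrm{I\!I}}

\title[The Steklov counting function]{A short proof of the upper bound of the Steklov counting function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Weyl-type upper bound of He and Wang for the number of Steklov eigenvalues of a compact manifold with boundary. Their frequency estimates are replaced by one application of the Cauchy--Schwarz inequality along normal geodesics. As a byproduct, the bound becomes polynomial in the curvature quantities, and the second fundamental form enters only through its trace.
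\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\ge 2$, be a smooth compact connected Riemannian manifold with smooth nonempty boundary and outward unit normal $\vec n$. A number $\sigma$ is a Steklov eigenvalue if the problem
\begin{align*}
\left\{
\begin{aligned}
\Delta u&=0 &&\text{in } M,\\
\frac{\pd u}{\pd \vec n}&=\sigma u &&\text{on } \pd M
\end{aligned}
\right.
\end{align*}
has a nonzero solution. Listed with multiplicity, these numbers form a sequence
\[
0=\sigma_0<\sigma_1\le\sigma_2\le\cdots\nearrow+\infty .
\]
The surveys \cite{GP} and \cite{CGGS} describe the history and geometry of the problem.

This note concerns the counting function $N(\sigma)=\#\{k\ge 0:\sigma_k<\sigma\}$. Write $\omega_m$ for the volume of the unit ball in $\mathbb R^m$. Weyl's law, due in this setting to Sandgren \cite{S55}, reads
\begin{equation}\label{weyl}
N(\sigma)=\frac{\omega_{n-1}}{(2\pi)^{n-1}}\Vol(\pd M)\,\sigma^{n-1}+o(\sigma^{n-1}).
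\end{equation}
It gives no information at any fixed $\sigma$. For the Dirichlet Laplacian on Euclidean domains, P\'olya conjectured that the leading Weyl term is an upper bound at every level. This holds for tiling domains \cite{P61} and for balls \cite{FLPS23}, and it holds for all domains up to a dimensional factor \cite{LY83}. He and Wang \cite{HW} found a Steklov counterpart of the last result, with a factor that depends on the geometry near the boundary.

To state it, let $\rho=d(\cdot,\pd M)$. Let $\II$ and $H=\operatorname{tr}\II$ be the second fundamental form and the mean curvature of the level sets $\Sigma_t=\{\rho=t\}$, and let $\nir(\pd M)$ be the normal injectivity radius of the boundary. Given $\sigma>0$ and a width $0<\ell\le\nir(\pd M)$, put
\begin{gather*}
C_H=\sup_{\rho<\ell}|H|,\qquad C_{\II}=\sup_{\rho<\ell}|\II|,\\
v_0=\inf\Big\{\frac{\Vol(B(x,s))}{s^n}\ :\ \rho(x)<\ell,\ \ 0<s<\tfrac12\min\{\ell,\sigma^{-1}\}\Big\}.
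\end{gather*}
Throughout, $C(n)$ denotes a positive constant depending only on $n$.

\begin{thm}[He--Wang {\cite[Theorem 1.1]{HW}}]\label{thm:HW}
Let $\ell=\nir(\pd M)$, and suppose that $\Ric\ge-(n-1)K$ on $\{\rho<\ell\}$, where $K\ge0$. For every $\sigma>0$,
\begin{equation}\label{HW1}
N(\sigma)\le C(n)\,e^{(C(n)\sqrt K+C_H)\ell+4e^{6(C_H+C_{\II})\min\{\ell,\sigma^{-1}\}}}\,
\frac{\Vol(\pd M)}{v_0}\Big(\frac1\ell+\sigma\Big)^{n-1}.
\end{equation}
If $c>0$ and $\sigma\ge c/\ell$, then
\begin{equation}\label{HW2}
N(\sigma)\le C(n)\max\{1,c^{1-n}\}\,e^{(C(n)\sqrt K+C_H)\ell+4e^{6c(C_H+C_{\II})\sigma^{-1}}}\,
\frac{\Vol(\pd M)}{v_0}\,\sigma^{n-1}.
\end{equation}
For all sufficiently large $\sigma$, both bounds hold with a dimensional constant in place of $v_0$.
\end{thm}

The factor $\max\{1,c^{1-n}\}$ is not displayed in \cite{HW}, but the constant in \eqref{HW2} has to depend on $c$ in this way; see Remark \ref{rem:c}.

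Our aim is a simpler proof of Theorem \ref{thm:HW}. The argument gives the following stronger estimate.

\begin{thm}[Main Theorem]\label{thm:main}
Let $0<\ell\le\nir(\pd M)$. Suppose that $C_H<\infty$ and that $\Ric\ge-(n-1)K$ on $\{\rho<\ell\}$, where $K\ge0$. For every $\sigma>0$,
\begin{equation}\label{main}
N(\sigma)\le C(n)\,\frac{\Vol(\pd M)}{v_0}\Big(\sigma+\frac1\ell+C_H+\sqrt K\Big)^{n-1}.
\end{equation}
For all sufficiently large $\sigma$, the bound holds with $\omega_n/2$ in place of $v_0$.
\end{thm}

Estimate \eqref{main} has the same shape as the bounds for the Laplace counting function in \cite{HKP}. Steklov bounds of Weyl type can also be obtained by comparison with the boundary Laplacian through a Pohozaev identity, as in Provenzano--Stubbe \cite{PS} and Colbois--Girouard--Hassannezhad \cite{CGH}. The lower bounds for $\sigma_k$ in \cite{CGH} assume two-sided bounds on the sectional and principal curvatures.

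As in \cite{HW}, we count eigenfunctions by P.~Li's method \cite{Li97}, which combines the mean value inequality with a sum over an orthonormal basis. The idea of applying it on non-collapsed balls at distance about $\sigma^{-1}$ from the boundary is due to He and Wang. The method needs a comparison between the $L^2$ norms on neighboring level sets of any linear combination of eigenfunctions, and this is where most of the work in \cite{HW} lies. There one introduces a potential function and an Almgren frequency, proves that the frequency is almost monotone by a Rellich-type identity, and integrates to reach a doubling estimate on annular regions.

Our observation is that the frequency is not needed, because the comparison is only required at depths that are small relative to $\sigma^{-1}$. At such depths the function has too little Dirichlet energy to move away from its boundary values by more than half of their norm. The computation is the classical one behind the trace theorem. Trace inequalities on collars were recently applied to the Steklov problem by Chakradhar, Colbois and Hassannezhad \cite{CCH}; their lower bound for $\sigma_k$ carries a factor $1/k$ and is aimed at the low eigenvalues. Other estimates for eigenfunctions near the boundary, which we do not use, can be found in \cite{GT}, \cite{WZ} and \cite{Mu}.

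Section \ref{sec:growth} contains the comparison of level sets, and Section \ref{sec:count} proves both theorems. The only result we quote is the Li--Schoen mean value inequality, which \cite{HW} quotes for the same purpose.

\section{Growth of Steklov eigenfunctions near the boundary}\label{sec:growth}

Assume the hypotheses of Theorem \ref{thm:main}, fix $\sigma>0$, and set
\begin{equation}\label{h}
h=\frac18\Big(\sigma+\frac1\ell+C_H+\sqrt K\Big)^{-1}.
\end{equation}
The map $(y,t)\mapsto\exp_y(-t\vec n)$ identifies $\pd M\times[0,\ell)$ with $\{\rho<\ell\}$, and $\rho(y,t)=t$. In these coordinates the volume element is $J(y,t)\,dy\,dt$, where $dy$ is the measure of $\pd M$, $J(y,0)=1$, and $|\pd_t\ln J|=|H|\le C_H$. Since $h<\ell$ and $C_Hh\le\frac18$,
\begin{equation}\label{J}
\tfrac12\le J\le 2\qquad\text{on }\pd M\times[0,h].
\end{equation}

Let $E_\sigma$ be the span of the real Steklov eigenfunctions with eigenvalue at most $\sigma$, so that $N(\sigma)\le\dim E_\sigma$. Write $\|\cdot\|$ for the norm of $L^2(\pd M,dy)$. Fix a basis $u_1,\dots,u_k$ of $E_\sigma$ consisting of eigenfunctions whose boundary values are orthonormal. Expanding in this basis and using Green's formula, we have
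\begin{equation}\label{energy}
\int_M|\n u|^2=\int_{\pd M}u\,\frac{\pd u}{\pd\vec n}\le\sigma\|u(\cdot,0)\|^2\qquad\text{for all }u\in E_\sigma .
\end{equation}

\begin{lem}[Key lemma]\label{lem:key}
For $u\in E_\sigma$ and $0\le t\le h$,
\[
\tfrac12\|u(\cdot,0)\|\le\|u(\cdot,t)\|\le\tfrac32\|u(\cdot,0)\|.
\]
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{J}, for each $y\in\pd M$,
\[
|u(y,t)-u(y,0)|^2\le t\int_0^t|\pd_su(y,s)|^2\,ds\le 2h\int_0^h|\n u|^2(y,s)\,J(y,s)\,ds .
\]
Integrate in $y$, and use \eqref{energy} and $h\sigma\le\frac18$:
\[
\|u(\cdot,t)-u(\cdot,0)\|^2\le 2h\int_M|\n u|^2\le\tfrac14\|u(\cdot,0)\|^2 .
\]
The triangle inequality gives both bounds.
\end{proof}

\section{The counting function on manifolds with boundary}\label{sec:count}

We use the mean value inequality of Li and Schoen (\cite{LS}; see also \cite[Theorem 7.2]{Li12}) in the following form. Suppose that $\rho(x)>5\delta$, that $\Ric\ge-(n-1)K$ on $B(x,5\delta)$, and that $\delta\sqrt K\le1$. Then every harmonic function $u$ on $M$ satisfies
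\begin{equation}\label{MV}
u^2(x)\le\frac{C_1}{\Vol(B(x,\delta))}\int_{B(x,\delta)}u^2 ,
\end{equation}
where $C_1$ depends only on $n$.

\subsection{Upper bound of $N(\sigma)$: proof of Theorem \ref{thm:main}}

\begin{proof}
Let $x\in\Sigma_{h/2}$ and $\delta=h/12$. Then $\rho(x)=6\delta$ and $B(x,5\delta)\subset\{0<\rho<h\}$. By \eqref{h} we have $\delta\sqrt K\le1$ and $\delta<\frac12\min\{\ell,\sigma^{-1}\}$. Hence \eqref{MV} applies, and $\Vol(B(x,\delta))\ge v_0\delta^n$. Using \eqref{J} and the upper bound in Lemma \ref{lem:key}, we get for all $u\in E_\sigma$
\begin{equation}\label{point}
u^2(x)\le\frac{2C_1}{v_0\delta^n}\int_0^h\|u(\cdot,t)\|^2\,dt\le A\,\|u(\cdot,0)\|^2,
\qquad A=\frac{5\cdot12^n\,C_1}{v_0\,h^{n-1}} .
\end{equation}

Put $F=\sum_{i=1}^ku_i^2$. The function $u=\sum_{i=1}^ku_i(x)\,u_i\in E_\sigma$ has $u(x)=\|u(\cdot,0)\|^2=F(x)$, so \eqref{point} says that $F(x)^2\le AF(x)$. Thus $F\le A$ on $\Sigma_{h/2}$. The lower bound in Lemma \ref{lem:key} now gives
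\begin{equation}\label{dim}
\frac k4\le\sum_{i=1}^k\|u_i(\cdot,h/2)\|^2=\int_{\pd M}F(y,h/2)\,dy\le A\Vol(\pd M).
\end{equation}
Since $N(\sigma)\le k$, inserting \eqref{h} proves \eqref{main}.

The constant $v_0$ served only as a lower bound for $\delta^{-n}\Vol(B(x,\delta))$, on balls that do not meet $\pd M$ and have radius $\delta<\sigma^{-1}$. As $g$ is smooth and $M$ is compact, this ratio tends to $\omega_n$ uniformly as $\sigma\to\infty$. So $\omega_n/2$ can be used instead when $\sigma$ is large.
\end{proof}

\subsection{The estimates of He and Wang: proof of Theorem \ref{thm:HW}}

\begin{proof}
If $C_H=\infty$ there is nothing to prove. Otherwise let $a=(\sqrt K+C_H)\ell$. Then
\[
\sigma+\frac1\ell+C_H+\sqrt K\le(1+a)\Big(\frac1\ell+\sigma\Big),
\qquad 1+a\le(n-1)\,e^{a/(n-1)} ,
\]
so Theorem \ref{thm:main} gives
\[
N(\sigma)\le C(n)\,e^{(\sqrt K+C_H)\ell}\,\frac{\Vol(\pd M)}{v_0}\Big(\frac1\ell+\sigma\Big)^{n-1}.
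\]
This implies \eqref{HW1}, since the remaining term in the exponent there is positive. It also implies \eqref{HW2}, since $\ell^{-1}+\sigma\le2\max\{1,c^{-1}\}\,\sigma$ when $\sigma\ge c/\ell$. The assertion about $v_0$ follows from the corresponding one in Theorem \ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:c}
The factor $c^{1-n}$ in \eqref{HW2} is necessary as $c\to0$. On a flat cylinder $\mathbb T^{n-1}\times[-1,1]$ we have $\ell=1$ and $K=C_H=C_{\II}=0$, and $v_0$ is the same for all $\sigma\le1$. Take $\sigma=c\le1$. Without that factor the right side of \eqref{HW2} would be a fixed multiple of $c^{n-1}$, whereas $N(c)\ge1$.
\end{remark}

As in \cite{HW}, the estimate can be read as a lower bound for the eigenvalues.

\begin{cor}
Assume the hypotheses of Theorem \ref{thm:main}, and let $v_1$ be the value of $v_0$ at $\sigma=1/\ell$. For every $j\ge1$,
\[
\sigma_j\ge\frac1{C(n)}\Big(\frac{v_1\,(j+1)}{\Vol(\pd M)}\Big)^{\frac1{n-1}}-\frac1\ell-C_H-\sqrt K .
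\]
\end{cor}

\begin{proof}
Apply \eqref{dim} with $\sigma=\sigma_j$, for which $k\ge j+1$, and note that $v_0\ge v_1$ for every $\sigma$.
\end{proof}

\end{document}
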